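# Edge-tangent tetrahedra and Mahler's inequality under two symmetry groups of order four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iriyeh and Shibata proved that a convex body $K\subset\mathbb R^3$ invariant under $D_2$ or $S_4$ satisfies $|K|\,|K^\circ|\ge 64/9$, with equality only for tetrahedra. We give a short elementary proof, including the equality case. We choose an invariant tetrahedron $T$ whose six edges touch $K$. If $rT\subset K\subset RT$ with optimal $r$ and $R$, then a subdivision of $T$ into 24 pieces shows that $|K|\ge rR\,|T|$. Polarity preserves the tangency and replaces $rR$ by its reciprocal.

## 1. Introduction

A convex body is a compact convex set with nonempty interior. We write $|K|$ for its volume and
$$K^\circ=\{y:\langle x,y\rangle\le 1\text{ for all }x\in K\}$$
for its polar. Throughout, $G$ is one of the following two subgroups of $O(3)$ of order four, in Schoenflies notation:
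$$D_2=\{\operatorname{diag}(\varepsilon_1,\varepsilon_2,\varepsilon_3):\ \varepsilon_i=\pm1,\ \varepsilon_1\varepsilon_2\varepsilon_3=1\},$$
$$S_4=\langle g\rangle,\qquad g(x_1,x_2,x_3)=(-x_2,x_1,-x_3).$$
The only point fixed by $G$ is the origin. Hence a $G$-invariant convex body has its centroid and its Santaló point at $0$. In particular, $0$ is an interior point, and the polar is again a $G$-invariant convex body.

**Theorem** (Iriyeh–Shibata [4, Theorems 1.2 and 1.3]). *Let $G=D_2$ or $G=S_4$. Every $G$-invariant convex body $K\subset\mathbb R^3$ satisfies*
$$|K|\,|K^\circ|\ge\frac{64}{9},$$
*with equality if and only if $K$ is a tetrahedron.*

An invariant tetrahedron has centroid $0$, so it is a linear image of a regular tetrahedron centred at $0$. The equality condition is therefore exactly the one in [4]. The theorem also covers every group containing $D_2$ or $S_4$, such as $D_{2d}$.

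### Previous results

The inequality is a case of Mahler's conjecture for general convex bodies, which Mahler [6] proved in the plane. In $\mathbb R^3$, Barthe and Fradelizi [1] proved it for bodies with all the symmetries of a regular tetrahedron. Iriyeh and Shibata [3] proved it for bodies with its rotational symmetries.

The proof of the Theorem in [4] uses smooth approximation, signed area and volume estimates, and an equipartition, obtained for $D_2$ from a winding number. The equality case requires a limiting argument followed by computations in eight cases.

Two stronger results appeared in 2026.

- Chen, Li, Xi and Xu [2] proved the inequality, with its equality case, for all convex bodies in $\mathbb R^3$. They minimize over polytopes with a bounded number of vertices and construct deformations that preserve the face lattice. They then apply the convexity and rigidity theorems of Meyer and Reisner [7] for shadow systems, together with a counting argument. Equality for general bodies is treated separately.
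- A preprint of OpenAI [9] announces the conjecture, with its equality case, in every dimension.

### What is new

The contribution of this note is the proof. It treats both groups together, apart from a few lines in Lemma 1, and applies directly to an arbitrary invariant body. Its only tools are the intermediate value theorem, the separation theorem and basic properties of convex sets and their polars. It uses no approximation, equipartition, signed volumes, deformations or earlier volume-product inequality. It does use the symmetry, and does not reprove the stronger results of [2, 9].

The idea of adapting a $G$-orbit to $K$ comes from [4], where the orbit is chosen to balance the areas of certain plane sectors. Simplices spanned by contact points along flags of faces, and the duality of tangency in Lemma 2, were used by Nazarov, Petrov, Ryabogin and Zvavitch [8] and by Kim and Reisner [5, Section 3]. They proved local minimality at the cube and at the simplex, respectively.

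The new step is to choose the orbit so that all six edges of its convex hull touch $K$. With this choice, the flag construction gives a sharp bound for every invariant body, and it also settles equality. The word "cage" is borrowed from Schramm [10], whose existence theorem we do not need.

### Standard facts

Polarity reverses inclusions, $K^{\circ\circ}=K$, and $(tK)^\circ=t^{-1}K^\circ$ for $t>0$. If $P$ is a polytope with $0$ in its interior, then so is $P^\circ$. The facets of $P^\circ$ are the sets $\{y\in P^\circ:\langle x,y\rangle=1\}$, where $x$ is a vertex of $P$.

The regular tetrahedron
$$\Delta=\operatorname{conv}\{(1,1,1),\,(1,-1,-1),\,(-1,1,-1),\,(-1,-1,1)\}$$
has volume $8/3$ and polar $-\Delta$. Every tetrahedron $T$ with centroid $0$ has the form $A\Delta$ with $A$ linear and invertible, and then $T^\circ=(A^{\mathsf T})^{-1}\Delta^\circ$. Thus
$$|T|\,|T^\circ|=\frac{64}{9}.\tag{1}$$

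## 2. Cages

Let $K$ be a $G$-invariant convex body. A segment or a line *touches* $K$ if it meets $K$ but not $\operatorname{int}K$. Equivalently, the gauge
$$\varphi(x)=\min\{t\ge0:x\in tK\}$$
has minimum $1$ on it. The function $\varphi$ is continuous, convex and $G$-invariant, and it tends to infinity at infinity.

**Definition.** A *cage* for $K$ is a tetrahedron whose four vertices form a $G$-orbit and whose six edges touch $K$.

A cage is $G$-invariant, so its centroid is $0$. Since $G$ is transitive on its vertices, it is also transitive on the opposite facets.

In the definition, one may replace the edges by the lines containing them. Indeed, distinct points $u,v$ of one orbit satisfy $\varphi(u)=\varphi(v)$. By convexity, $\varphi\ge\varphi(u)$ on the part of the line $uv$ outside $[u,v]$. So $\varphi$ has the same minimum on the line as on the segment.

**Lemma 1.** *$K$ has a cage.*

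*Proof.* If an element of $G$ interchanges $u$ and $v$, then $\varphi$ is convex on $[u,v]$ and symmetric about the midpoint, so it is smallest there. Such a segment therefore touches $K$ whenever its midpoint lies in $\partial K$.

Let $G=D_2$. Choose $a,b,c>0$ with $(a,0,0),(0,b,0),(0,0,c)\in\partial K$, and take the tetrahedron with vertices
$$(a,b,c),\quad(a,-b,-c),\quad(-a,b,-c),\quad(-a,-b,c).$$
Any two vertices are interchanged by an element of $G$. The midpoints of the edges are $(\pm a,0,0)$, $(0,\pm b,0)$ and $(0,0,\pm c)$, and they all lie in $\partial K$. So this tetrahedron is a cage.

Let $G=S_4$. Choose $c>0$ with $(0,0,c)\in\partial K$. For $s>0$, take the tetrahedron with vertices $u_i=g^iu_0$, namely
$$u_0=(s,0,c),\quad u_1=(0,s,-c),\quad u_2=(-s,0,c),\quad u_3=(0,-s,-c).$$
The edges $[u_0,u_2]$ and $[u_1,u_3]$ are reversed by $g^2$ and have midpoints $(0,0,\pm c)\in\partial K$. They touch $K$ for every $s$. The other four edges are the images of $[u_0,u_1]$ under $G$, so the minimum of $\varphi$ on each of them is
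$$f(s)=\min_{0\le t\le1}\varphi\big((1-t)s,\ ts,\ (1-2t)c\big).$$
This function is continuous on $[0,\infty)$, with $f(0)=0$ and $f(s)\to\infty$ as $s\to\infty$. Hence $f(s)=1$ for some $s>0$, and this $s$ gives a cage. ∎

**Lemma 2.** *If $T$ is a cage for $K$, then $T^\circ$ is a cage for $K^\circ$.*

*Proof.* The vertices of the tetrahedron $T^\circ$ correspond to the facets of $T$, so they form a $G$-orbit. Each edge line of $T^\circ$ has the form
$$\ell^*=\{y:\langle u,y\rangle=\langle v,y\rangle=1\},$$
where $u,v$ are distinct vertices of $T$. The line $\ell$ through $u$ and $v$ touches $K$. We show that $\ell^*$ touches $K^\circ$.

Since $\ell$ misses $\operatorname{int}K$, the separation theorem gives a plane that contains $\ell$ and misses $\operatorname{int}K$. As $0\in\operatorname{int}K$, this plane has the form $\{x:\langle x,y_0\rangle=1\}$ with $y_0\in K^\circ$. Thus $y_0\in\ell^*\cap K^\circ$.

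Next take $w\in\ell\cap K$. The linear functional $\langle w,\cdot\rangle$ equals $1$ on $\ell^*$. It is at most $1$ on $K^\circ$, hence less than $1$ on $\operatorname{int}K^\circ$. So $\ell^*$ misses $\operatorname{int}K^\circ$. ∎

## 3. The volume estimate

**Lemma 3.** *Let $T$ be a cage for $K$. Let $r$ be the largest and $R$ the smallest positive number with $rT\subset K\subset RT$. Then*
$$|K|\ge rR\,|T|.$$
*If equality holds, then $K$ is a polytope, and*

*(a) at most four vertices of $K$ lie outside $T$;*

*(b) every facet of $K$ contains a vertex of $rT$.*

*Proof.* We attach a point of $K$ to each proper face of $T$.

- For each vertex $u$, we have $ru\in K$.
- On each edge $e$, choose a point $w_e\in K$.
- On each facet $F$, choose a point $p_F$ with $Rp_F\in K$. This is possible because $K$ meets some facet of $RT$ by the minimality of $R$, and hence meets all four by symmetry.

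Split each edge $e$ at $w_e$. Triangulate each facet $F$ by joining $p_F$ to its subdivided boundary, and join the resulting triangles to $0$. This subdivides $T$ into the 24 tetrahedra
$$\sigma=\operatorname{conv}\{0,\,u,\,w_e,\,p_F\},\qquad u\in e\subset F.$$
Discard any of volume zero. The remaining ones have total volume $|T|$, and the cones they span from $0$ have pairwise disjoint interiors.

Replace each $\sigma$ by
$$\sigma'=\operatorname{conv}\{0,\,ru,\,w_e,\,Rp_F\}.$$
Then $\sigma'\subset K$ by convexity, and $|\sigma'|=rR\,|\sigma|$ by multilinearity of the determinant. Moreover, $\sigma'$ spans the same cone as $\sigma$, so the $\sigma'$ have pairwise disjoint interiors. Summing their volumes gives $|K|\ge rR\,|T|$.

Suppose that equality holds. The union of the $\sigma'$ is closed and has full measure in $K$, so it contains $\operatorname{int}K$ and therefore equals $K$. Thus $K$ is a polytope whose vertices are among the points $ru$, $w_e$ and $Rp_F$. We have $r\le1$, since the edges of $T$ miss $\operatorname{int}K$. So the points $ru$ and $w_e$ lie in $T$, and only the four points $Rp_F$ can lie outside it. This proves (a).

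Since $0\in\operatorname{int}K$, a tetrahedron $\sigma'$ can meet $\partial K$ only within the triangle $\operatorname{conv}\{ru,w_e,Rp_F\}$. These finitely many triangles therefore cover $\partial K$, and any facet $\Phi$ of $K$ meets one of them in a set of positive area. That triangle lies in the plane of $\Phi$ and in $K$, hence in $\Phi$. So $\Phi$ contains its vertex $ru$, which proves (b). ∎

## 4. Proof of the Theorem

**The inequality.** By Lemma 1, $K$ has a cage $T$. Let $r$ and $R$ be as in Lemma 3. By Lemma 2, $T^\circ$ is a cage for $K^\circ$, and by polarity the optimal inclusions for this pair are
$$R^{-1}T^\circ\subset K^\circ\subset r^{-1}T^\circ.$$
Applying Lemma 3 to both pairs gives
$$|K|\ge rR\,|T|,\qquad |K^\circ|\ge\frac{1}{rR}\,|T^\circ|.\tag{2}$$
Multiplying and using (1), we obtain $|K|\,|K^\circ|\ge64/9$.

**The equality case.** Invariant tetrahedra give equality by (1). Conversely, suppose that $|K|\,|K^\circ|=64/9$. Then both inequalities in (2) are equalities, so $K$ and $K^\circ$ are polytopes satisfying (a) and (b) with respect to their cages.

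If $K=T$, we are done. Otherwise $K\not\subset T$ or $K^\circ\not\subset T^\circ$. The polar of a tetrahedron is a tetrahedron, so we may interchange $(K,T)$ and $(K^\circ,T^\circ)$ if necessary and assume that $K\not\subset T$. This means that $R>1$.

Let $x$ be any vertex of $K$. By (b) for $K^\circ$, the facet $\{y\in K^\circ:\langle x,y\rangle=1\}$ contains $v/R$ for some vertex $v$ of $T^\circ$. Then $\langle x,v\rangle=R>1$, so $x\notin T$. Thus every vertex of $K$ lies outside $T$. By (a), $K$ has at most four vertices, so it is a tetrahedron. ∎
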